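\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}(2,\R)}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal foliations that are not products]{Minimal foliations of homogeneous three-manifolds that are not products}
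\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meeks, Mira, P\'erez and Ros conjectured that a foliation of a homogeneous manifold $X$ diffeomorphic to $\R^3$ by surfaces of constant mean curvature must be a product foliation. We show that this is false in every such $X$ whose Cheeger constant is positive. This class consists of the non-unimodular metric Lie groups, among them hyperbolic 3-space, and of the universal cover of $\mathrm{SL}(2,\R)$ with any left invariant metric. Each of these spaces has a foliation by properly embedded, area-minimizing planes whose leaf space is not Hausdorff. The main step is to prove that an area-minimizing boundary invariant under a suitable Killing field always extends to a minimal foliation of the whole space.

\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 53C12, 49Q05, 53C42.

\vspace{.1cm}\noindent{\it Key words and phrases:} Minimal foliation, CMC foliation, leaf space, area-minimizing surface, Killing graph, metric Lie group.
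\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

This paper is about the global topology of foliations of homogeneous 3-manifolds by minimal surfaces. Throughout, $X$ is a homogeneous Riemannian manifold diffeomorphic to $\R^3$. Such an $X$ is isometric to a \emph{metric Lie group}, that is, a simply connected Lie group with a left invariant metric; see \cite{MP}. Its \emph{critical mean curvature} $H(X)$ is the infimum of $\max_\Sigma |H_\Sigma|$ over all closed orientable surfaces $\Sigma$ immersed in $X$. Meeks, Mira, P\'erez and Ros \cite{MMPR} proved that $2H(X)$ is the Cheeger constant of $X$.

A \emph{CMC foliation} of $X$ is a transversely oriented, codimension-one foliation each of whose leaves is a smooth surface of constant mean curvature. The constant may depend on the leaf. As is usual in this theory \cite{MPR,So}, the foliation charts are only required to be homeomorphisms. A foliation by planes is a \emph{product foliation} if a homeomorphism $X\to\R^2\times\R$ takes its leaves to the planes $\R^2\times\{s\}$.

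Meeks \cite{Me} proved that a CMC foliation of $\R^3$ consists of parallel planes. Meeks, P\'erez and Ros \cite{MPR} proved that the leaves of a CMC foliation of $\Hy^3$ satisfy $|H|\le 1=H(\Hy^3)$. In every $X$ there is a product foliation by planes of mean curvature $H(X)$, see \cite{MMPR}. The following statement is the second part of the CMC Product Foliation Conjecture of Meeks, Mira, P\'erez and Ros; see the lists of open problems in \cite{MP} and \cite{MPT}. (The first part, about foliations of a punctured $X$ by spheres, is not considered here.)

\begin{conjecture}\label{conj}
Every CMC foliation of $X$ is a product foliation by planes, and the absolute mean curvature of its leaves is at most $H(X)$.
\end{conjecture}

Our main result is that Conjecture~\ref{conj} fails in every $X$ with $H(X)>0$, even for minimal foliations.

\begin{theorem}\label{main}
Let $X$ be a homogeneous manifold diffeomorphic to $\R^3$ with $H(X)>0$. Then $X$ has a transversely oriented Lipschitz foliation by properly embedded, area-minimizing planes whose leaf space is not Hausdorff. In particular, this foliation is not a product.
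\end{theorem}

Theorem~\ref{main} applies to $\Hy^3$, to all other non-unimodular metric Lie groups, and to all left invariant metrics on $\SL$, the universal cover of $\mathrm{SL}(2,\R)$.

Requiring more regularity does not save the conjecture. Denote by $\E(\kappa,\tau)$ the space with 4-dimensional isometry group, base curvature $\kappa$ and bundle curvature $\tau$, so that $\E(-1,0)=\Hy^2\times\R$.

\begin{proposition}\label{analytic}
If $X=\E(\kappa,\tau)$ with $\kappa<0$, then the foliation in Theorem~\ref{main} can be chosen real analytic.
\end{proposition}

Proposition~\ref{analytic} is elementary, and the individual leaves in it are known surfaces. In $\Hy^2\times\R$ they are horizontal slices and the parabolic catenoids of Hauswirth \cite{Ha} and Daniel \cite{Da}, which are known to fill a slab; see also \cite{FMMR}, and \cite{Pe} for $\tau\neq0$. We only observe that they fit together into one foliation. This depends on the flatness of a certain quotient metric, which fails for general $X$ and already in $\Hy^3$.

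For general $X$ we use the next extension theorem. The terms in it are defined in Section~\ref{sec:back}.

\begin{theorem}\label{ext}
Let $X=M\times\R$ be a splitting of $X$, and let $D_0\subset M$ be such that $D_0\times\R$ is a minimizing set. Then $X$ has a transversely oriented Lipschitz foliation $\cF$ with the following properties.
\begin{enumerate}[1.]
\item Every component of $\partial D_0\times\R$ is a leaf of $\cF$, transversely oriented by the outward normal of $D_0\times\R$.
\item Every leaf of $\cF$ is a properly embedded plane, and is a boundary component of a minimizing set.
\item Every leaf of $\cF$ is either the product of a curve in $M$ with $\R$, or the graph of a smooth function over a domain of $M$.
\end{enumerate}
\end{theorem}

The graphical leaves fill the gaps of a lamination by invariant surfaces. The idea of filling such gaps with heteroclinic minimizers is due to Bangert \cite{Ba}, in the setting of Moser's theory on tori \cite{Mo}. The use of an extremal minimizer to obtain monotonicity follows Caffarelli and de la Llave \cite{CL}. Our graphical leaves are analogues of the ideal Scherk graphs of Collin and Rosenberg \cite{CR}; for Jenkins--Serrin problems over bounded domains in Killing submersions, see \cite{DMN}. Here no flux conditions need to be checked, since their role is played by the maximality of the lamination.

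Section~\ref{sec:back} contains background material, and Proposition~\ref{analytic} is proved in Section~\ref{sec:an}. Theorem~\ref{ext} is proved in Section~\ref{sec:ext}. In Section~\ref{sec:disc} we construct, whenever $H(X)>0$, an invariant minimizing set with disconnected boundary, and we deduce Theorem~\ref{main}.

It is the product structure in Conjecture~\ref{conj} that we disprove. We make no claim about the bound $|H|\le H(X)$ taken by itself, nor about the non-flat spaces with $H(X)=0$.

\section{Background material on invariant surfaces and minimizing sets.}\label{sec:back}

\subsection{Spaces with positive critical mean curvature.}
By \cite{MMPR}, $H(X)>0$ if and only if, after scaling, $X$ is isometric to one of the following spaces.
\begin{enumerate}[$\bullet$]
\item A non-unimodular semidirect product $\R^2\rtimes_A\R$, where $A$ is a real $2\times2$ matrix of trace $2$. This is $\R^2\times\R$, with coordinates $(\mathbf{p},z)$ and metric
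\begin{equation}\label{eq:semi}
|e^{-zA}\,d\mathbf{p}|^2+dz^2 .
\end{equation}
The identity matrix gives $\Hy^3$.
\item The group $\SL$ with a left invariant metric. By Milnor \cite{Mi}, after an automorphism we may assume that the following basis of the Lie algebra is orthogonal:
\begin{equation}\label{eq:basis}
B_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
\end{enumerate}

\subsection{Splittings.}
\begin{definition}
A \emph{splitting} of $X$ is an identification of $X$ with $M\times\R$ as a smooth manifold, where $M$ is diffeomorphic to $\R^2$, such that all the maps $T_t(p,y)=(p,y+t)$ are isometries.
\end{definition}

Given a splitting, $K=\partial_y$ is a Killing field. The metric of $X$ has the form
\[
g+\mu^2(dy+\alpha)^2,
\]
where $g$ is a metric on $M$, $\mu=|K|$ is a positive function on $M$, and $\alpha$ is a 1-form on $M$. The volume element is $\mu\,dA_g\,dy$. We set
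\[
g_\mu=\mu^2g .
\]
This metric need not be complete. For a curve $\gamma\subset M$, the area of $\gamma\times[0,1]$ is the $g_\mu$-length of $\gamma$. The surface $\gamma\times\R$ is minimal if and only if $\gamma$ is a geodesic of $g_\mu$.

\subsection{Minimizing sets.}
Let $\Per(F;U)$ be the perimeter of $F\subset X$ in an open set $U$. We identify sets that differ by a null set. A set $F$ of locally finite perimeter is \emph{minimizing in} an open set $W$ if $\Per(F;U)\le\Per(F';U)$ whenever $U$ is open and $F\triangle F'\Subset U\Subset W$. If $W=X$, we just say that $F$ is \emph{minimizing}. Both $\emptyset$ and $X$ are minimizing. We use the same words for subsets of $(M,g_\mu)$, where perimeter is denoted by $\Per_\mu$.

We will use the following standard facts; see \cite{Gi,Si}.

\begin{enumerate}[(M1)]
\item A minimizing set $F\subset X$ has an open representative, which we always choose, that is a smooth domain. Its boundary is a properly embedded minimal surface, possibly empty or disconnected.
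\item Suppose that $F_n$ is minimizing in $W_n$, where the $W_n$ exhaust $X$. Then a subsequence converges in $L^1_{loc}$ to a minimizing set $F$. Along this subsequence, $\partial F_n$ converges to $\partial F$ smoothly and with multiplicity one on compact sets, and the outward normals converge. In particular, a point of $F$ lies in $F_n$ for large $n$, and a point of $X-\overline F$ lies in $X-\overline{F_n}$ for large $n$.
\item Suppose that $F\subset F'$ are minimizing and $q\in\partial F\cap\partial F'$. By the maximum principle, the components of $\partial F$ and $\partial F'$ through $q$ coincide and have the same outward normal.
\item $\Per(F\cup F';U)+\Per(F\cap F';U)\le\Per(F;U)+\Per(F';U)$.
\end{enumerate}

Since $X$ is homogeneous, (M2) gives a uniform bound for the second fundamental forms of the boundaries of all minimizing sets.

Fix a splitting of $X$. Given a smooth compact disk $\Omega\subset M$, we call $F\subset X$ \emph{$\Omega$-minimizing} if its perimeter cannot be decreased by a change in a compact subset of $\Omega\times\R$. Such a change may reach $\partial\Omega\times\R$.

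\begin{lemma}\label{reduce}
Let $D\subset M$ have locally finite perimeter.
\begin{enumerate}[1.]
\item If $D\times\R$ is $\Omega$-minimizing, then $\Per_\mu(D;U)\le\Per_\mu(D';U)$ whenever $D'=D$ outside $\Omega$ and $U$ is open with $\Omega\subset U\Subset M$.
\item $D\times\R$ is minimizing in $X$ if and only if $D$ is minimizing in $(M,g_\mu)$.
\item If $D$ is minimizing, then each component of $\partial D$ is a properly embedded geodesic of $g_\mu$ homeomorphic to $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U_R=U\times(-R,R)$, so that $\Per(D\times\R;U_R)=2R\,\Per_\mu(D;U)$. For item~1, compare $D\times\R$ with the set that equals $D'\times\R$ for $|y|<R$ and $D\times\R$ elsewhere. This gives
\[
2R\,\Per_\mu(D;U)\le 2R\,\Per_\mu(D';U)+2\Area(\Omega\times\{0\}).
\]
Letting $R\to\infty$ proves item~1, and hence the direct implication of item~2.

Conversely, let $D$ be minimizing and let $F\triangle(D\times\R)\Subset U_R$. Define
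\[
v(p)=\frac1{2R}\int_{-R}^R\chi_F(p,y)\,dy .
\]
Let $V$ be a smooth vector field with compact support in $U$ and $|V|_g\le1$. Its horizontal lift $\widetilde V=V-\alpha(V)K$ has norm at most $1$ and divergence $\mu^{-1}\dv_g(\mu V)$. Take $\eta\in C^\infty_c(-R,R)$ with $0\le\eta\le1$, equal to $1$ on an interval that contains the $y$-coordinates of all points of $F\triangle(D\times\R)$. Then
\[
\Per(F;U_R)\ \ge\ \int_F\dv(\eta\widetilde V)=\int_F\eta\,\mu^{-1}\dv_g(\mu V)-\int_F\eta'\alpha(V).
\]
The last integral vanishes, because $F=D\times\R$ where $\eta'\ne0$, and $\int\eta'\,dy=0$. Letting $\eta$ increase to $1$, we obtain
\[
\Per(F;U_R)\ge2R\int_Uv\,\dv_g(\mu V)\,dA_g .
\]
Now take the supremum over $V$ and apply the coarea formula:
\[
\Per(F;U_R)\ \ge\ 2R\int_0^1\Per_\mu(\{v>s\};U)\,ds\ \ge\ 2R\,\Per_\mu(D;U).
\]
The last inequality holds since each set $\{v>s\}$, $0<s<1$, equals $D$ outside a compact subset of $U$. This proves item~2.

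By item~2 and (M1), the boundary of a minimizing $D$ is a properly embedded 1-manifold made of geodesics of $g_\mu$. If some component were compact, it would bound a disk. Adding this disk to $D$, or removing it from $D$, would decrease the perimeter. This proves item~3.
\end{proof}

We will recognize minimizing subsets of $M$ by a calibration argument. Let $\varphi\colon M\to\R$ be 1-Lipschitz for $g_\mu$. We say that $\varphi$ \emph{calibrates} an oriented curve if it increases along the curve at unit rate with respect to $g_\mu$-arclength.

\begin{lemma}\label{calib}
Let $D\subset M$ be a smooth domain. Give $\partial D$ the boundary orientation determined by one of the two orientations of $M$. If a 1-Lipschitz function $\varphi$ calibrates every component of $\partial D$, then $D$ is minimizing.
\end{lemma}

\begin{proof}
Let $D\triangle D'\Subset U\Subset M$, where $U$ is a smooth disk whose boundary is transverse to $\partial D$. Approximate $\varphi$ uniformly on $\overline U$ by smooth functions $\varphi_\varepsilon$ with $|d\varphi_\varepsilon|\le1+\varepsilon$. As $d\varphi_\varepsilon$ is closed and $\chi_D-\chi_{D'}$ has compact support in $U$,
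\[
\int_{\partial D\cap U}d\varphi_\varepsilon=\int_{\partial^*D'\cap U}d\varphi_\varepsilon\le(1+\varepsilon)\Per_\mu(D';U),
\]
where $\partial^*$ denotes the reduced boundary. The set $\partial D\cap U$ consists of finitely many arcs, so the left-hand side tends to $\Per_\mu(D;U)$ as $\varepsilon\to0$.
\end{proof}

\section{Non-Hausdorff leaf spaces and real analytic examples.}\label{sec:an}

We begin with the topological criterion that applies to all of our examples.

\begin{lemma}\label{crit}
Let $\cF$ be a foliation of $X$ by properly embedded smooth surfaces, transversely oriented by a continuous unit normal $N$. Let $L_1\ne L_2$ be leaves contained in the boundary of a connected open set $W\subset X-(L_1\cup L_2)$. Suppose that $N$ points out of $W$ along both leaves, or into $W$ along both. Then the leaf space of $\cF$ is not Hausdorff. In particular, $\cF$ is not a product foliation.
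\end{lemma}

\begin{proof}
Each leaf divides $X$ into two components, both of them unions of leaves. We call the one into which $N$ points the positive side. A positively oriented transversal can only cross a leaf from its negative side to its positive side, so it meets each leaf at most once. Hence the leaf space is a connected, second countable, oriented 1-manifold, possibly non-Hausdorff, in which every point separates.

If the leaf space were Hausdorff, it would be $\R$, and the positive side of a leaf would be the union of the larger leaves. One of $L_1,L_2$ would then lie on the positive side of the other, and the latter on the negative side of the former. But each of $L_1,L_2$ lies on the side of the other that contains $W$, and by hypothesis these two sides have the same sign. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{analytic}]
After scaling we have $\kappa=-1$. Then $X$ is $\{(y,t,\zeta)\in\R^3\mid t>0\}$ with the metric
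\[
\frac{dy^2+dt^2}{t^2}+\Big(d\zeta-2\tau\,\frac{dy}{t}\Big)^2 .
\]
The translations in $y$ define a splitting. With $c=\sqrt{1+4\tau^2}$, we have $\mu=c/t$ and $g=dt^2/t^2+d\zeta^2/c^2$. In the coordinates $r=c/t$ and $\theta=\zeta/c$ this gives
\[
g_\mu=dr^2+r^2d\theta^2,\qquad r>0,\ \theta\in\R .
\]
Thus $(M,g_\mu)$ is the universal cover of the punctured Euclidean plane.

The function $r\cos\theta$ has no critical points, and its level curves are straight lines or rays. Therefore the components of the level sets of
\[
f(y,t,\zeta)=\frac{\cos(\zeta/c)}{t}
\]
form a real analytic foliation of $X$ by properly embedded minimal planes. The field $N=\nabla f/|\nabla f|$ has zero divergence, so it calibrates the leaves and they are area-minimizing. The slab $W=\{|\zeta|<c\pi/2\}$ is bounded by two leaves. Since $f>0$ in $W$ and $f=0$ on $\partial W$, the field $N$ points into $W$ along both. Lemma~\ref{crit} finishes the proof.
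\end{proof}

\begin{remark}
In this example the failure of the Hausdorff property can be seen directly. As $s\to0^+$, the leaves $W\cap\{f=s\}$ converge to the union of the two boundary components of $W$.
\end{remark}

\section{Extension of invariant minimizing boundaries to foliations.}\label{sec:ext}

In this section we fix a splitting $X=M\times\R$ and prove Theorem~\ref{ext}. A set $F\subset X$ is called \emph{monotone} if $F\subset T_tF$ for all $t>0$. A \emph{gap} is a pair $D^-\subsetneq D^+$ of minimizing subsets of $M$ with no other minimizing set between them. We allow $D^-=\emptyset$ and $D^+=M$.

\begin{proposition}\label{gap}
Let $D^-\subsetneq D^+$ be a gap. Put $E^\pm=D^\pm\times\R$ and $G=D^+-\overline{D^-}$. Then there is a monotone minimizing set $E$, with $E^-\subset E\subset E^+$, such that:
\begin{enumerate}[1.]
\item $\partial E\cap(G\times\R)$ is the graph of a smooth function $u\colon G\to\R$.
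\item Each component of $\partial E$ is either a common component of $\partial E^-$ and $\partial E^+$, or the graph of $u$ over a component of $G$. In both cases it is a plane.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $G$ is open and non-empty. By (M3), a component of $\partial D^-$ and a component of $\partial D^+$ are equal or disjoint, and $D^-=D^+$ near a common component. Hence $\partial G$ is the union of the components that are not common. By Lemma~\ref{reduce}, these are pairwise disjoint, properly embedded lines. A disk whose boundary lies in $G$ cannot meet such a line. Therefore
\begin{equation}\label{eq:G}
\text{every component of $G$ is simply connected and has non-compact closure.}
\end{equation}

We will need the following compactness property.

\begin{assertion}\label{closed}
Let $\Omega\subset M$ be a smooth compact disk, and let $F^0$ and $F_n$, $n\in\mathbb{N}$, be subsets of $X$ of locally finite perimeter. Suppose that for each $R>0$ and all large $n$:
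\begin{enumerate}[(a)]
\item $F_n=F^0$ in $(M-\Omega)\times(-R,R)$;
\item $F_n$ has least perimeter among the sets that equal $F_n$ outside $\Omega\times[-R,R]$.
\end{enumerate}
Then a subsequence of the $F_n$ converges in $L^1_{loc}$ to an $\Omega$-minimizing set.
\end{assertion}

\begin{proof}[Proof of the Assertion]
Fix an open set $U$ with $\Omega\subset U\Subset M$, and let $U_R=U\times(-R,R)$. Replacing $F_n$ by $F^0$ in $\Omega\times(-R,R)$ shows that, for large $n$,
\[
\Per(F_n;U_R)\le\Per(F^0;U_{R+1})+2\Area(\Omega\times\{0\}).
\]
So a subsequence converges in $L^1_{loc}$ to a set $F$ of locally finite perimeter.

Let $F'$ equal $F$ outside $\Omega\times[-R_0,R_0]$. After passing to a further subsequence, almost every $R>R_0$ has the following properties: the perimeter measures of $F$ and of all the $F_n$ vanish on $M\times\{\pm R\}$, and the traces of $F_n$ on $\Omega\times\{\pm R\}$ converge in $L^1$ to those of $F$. For such an $R$, replacing $F_n$ by $F'$ in $\Omega\times(-R,R)$ gives
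\[
\Per(F_n;U_R)\le\Per(F';U_R)+o(1).
\]
By lower semicontinuity, $\Per(F;U_R)\le\Per(F';U_R)$.
\end{proof}

We now construct $E$ in four steps. Let
\[
E^0=E^-\cup\big(E^+\cap\{y<0\}\big),
\]
which is a monotone set. In the first two steps $\Omega\subset M$ is a fixed smooth compact disk.

\medskip\noindent{\bf Step 1: Monotone minimizers in compact boxes.}
For $k\in\mathbb{N}$, let $Z_k=\Omega\times[-k,k]$. Let $\cA_k$ be the class of sets $F$ of locally finite perimeter with $E^-\subset F\subset E^+$ and $F=E^0$ outside $Z_k$. In this step, perimeters are computed in a sufficiently large bounded open set.

By the direct method, $\cA_k$ contains a set of least perimeter. Among all such sets choose one, $E_k$, of largest volume in $Z_k$. By (M4), the union of two minimizers in $\cA_k$ is again a minimizer. Hence $E_k$ contains every minimizer in $\cA_k$.

The set $E_k$ has least perimeter among \emph{all} sets $F$ that equal $E^0$ outside $Z_k$. To see this, note that $F\cap E^-$ is a compact perturbation of the minimizing set $E^-$. So (M4) gives $\Per(F\cup E^-)\le\Per(F)$. In the same way, intersecting $F\cup E^-$ with $E^+$ does not increase its perimeter, and the resulting set belongs to $\cA_k$.

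We claim that $E_k$ is monotone. Let $t>0$ and $F=T_{-t}E_k$, so that $F$ is a minimizer in the class $T_{-t}\cA_k$. The inclusion $F\subset E_k$ holds in each of the following regions:
\begin{enumerate}[$\bullet$]
\item in $(M-\Omega)\times\R$, because $E^0$ is monotone;
\item in $\{y>k-t\}$, where $F=E^-$;
\item in $\{y<-k\}$, where $E_k=E^+$.
\end{enumerate}
These regions cover both the complement of $Z_k$ and the complement of $T_{-t}Z_k$. Hence $F\cup E_k\in\cA_k$ and $F\cap E_k\in T_{-t}\cA_k$. In particular $\Per(F\cap E_k)\ge\Per(F)$, and (M4) gives $\Per(F\cup E_k)\le\Per(E_k)$. So $F\cup E_k$ is a minimizer in $\cA_k$. It follows that $F\subset E_k$, as claimed.

\medskip\noindent{\bf Step 2: A minimizer in $\Omega\times\R$ that connects $E^-$ to $E^+$.}
By Assertion~\ref{closed}, a subsequence of the $E_k$ converges to an $\Omega$-minimizing set $E_\Omega$. This set is monotone, lies between $E^-$ and $E^+$, and equals $E^0$ outside $\Omega\times\R$. We claim that
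\begin{equation}\label{eq:lim}
T_tE_\Omega\to E^\pm\quad\text{in $L^1_{loc}$, as $t\to\pm\infty$.}
\end{equation}

By monotonicity, $T_tE_\Omega$ converges as $t\to-\infty$ to a set of the form $D'\times\R$. Here $D^-\subset D'\subset D^+$, and $D'=D^-$ outside $\Omega$. Assertion~\ref{closed}, applied with $F_n=T_{-n}E_\Omega$ and $F^0=E^-$, shows that $D'\times\R$ is $\Omega$-minimizing. By item~1 of Lemma~\ref{reduce},
\[
\Per_\mu(D';U)\le\Per_\mu(D^-;U)\qquad\text{whenever }\Omega\subset U\Subset M .
\]
Every compact perturbation of $D'$ is a compact perturbation of $D^-$, and $D^-$ is minimizing. So $D'$ is minimizing.

By the definition of a gap, $D'$ is $D^-$ or $D^+$. In the second case we would have $G\subset\Omega$, contrary to \eqref{eq:G}. Hence $D'=D^-$. The limit as $t\to+\infty$ is treated in the same way, and \eqref{eq:lim} follows.

\medskip\noindent{\bf Step 3: Passing to the whole space.}
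Fix a small ball $B\Subset G\times\R$. The volume of $B\cap T_tE_\Omega$ is a continuous function of $t$. By \eqref{eq:lim}, it equals half the volume of $B$ for some $t=t_\Omega$.

Let $\Omega$ run through an exhaustion of $M$. The set $T_{t_\Omega}E_\Omega$ is minimizing in $\mathrm{Int}(\Omega)\times\R$, whatever the value of $t_\Omega$. By (M2), a subsequence converges to a minimizing set $E$. This set is monotone, lies between $E^-$ and $E^+$, and contains exactly half the volume of $B$.

The limits of $T_tE$ as $t\to\pm\infty$ are invariant minimizing sets between $E^-$ and $E^+$. By item~2 of Lemma~\ref{reduce}, each of them is $E^-$ or $E^+$. The lower limit is contained in $E$, so it does not contain $B$. The upper limit contains $E$, so it meets $B$ in positive volume. Therefore
\begin{equation}\label{eq:lim2}
T_tE\to E^\pm\quad\text{as $t\to\pm\infty$.}
\end{equation}

\medskip\noindent{\bf Step 4: The boundary of $E$.}
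Let $S$ be a component of $\partial E$, with outward unit normal $N$. Since $E$ is monotone, the Jacobi function $\langle N,K\rangle$ is non-negative on $S$. By the maximum principle, it is either identically zero or everywhere positive.

In the first case, $S$ is invariant under all the $T_t$. By \eqref{eq:lim2} and (M2), $S$ is then a common component of $\partial E^-$ and $\partial E^+$, and so it does not meet $G\times\R$. In the second case, (M3) shows that $S$ meets neither $\partial E^-$ nor $\partial E^+$, and so $S\subset G\times\R$.

Now let $p\in G$. By \eqref{eq:lim2} and (M2), the point $(p,y)$ lies in $E$ for $y\ll0$ and outside $\overline E$ for $y\gg0$. Every intersection of the line $\{p\}\times\R$ with $\partial E$ is transverse, and is an exit from $E$. So there is exactly one such intersection, say $(p,u(p))$. The function $u$ is smooth by the implicit function theorem. This proves item~1. Item~2 follows from the previous paragraph, \eqref{eq:G} and item~3 of Lemma~\ref{reduce}.
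\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
By Lemma~\ref{reduce}, $D_0$ is minimizing. By Zorn's lemma there is a maximal family $\cC$ of minimizing subsets of $M$ that is totally ordered by inclusion and contains $D_0$. It contains $\emptyset$ and $M$.

Every non-empty subfamily $\cC'\subset\cC$ has a supremum in $\cC$, which is the limit of a non-decreasing sequence in $\cC'$. Indeed, fix a finite measure on $M$ with positive smooth density. Choose a non-decreasing sequence $D_n\in\cC'$ whose measures tend to the supremum of the measures of the members of $\cC'$. Its limit $D$ is minimizing, by (M2) and Lemma~\ref{reduce}. Each member of $\cC$ is contained in some $D_n$ or contains all of them, so it is comparable with $D$. By maximality $D\in\cC$, and by the choice of the $D_n$, the set $D$ is the supremum of $\cC'$. The corresponding statement holds for infima.

By maximality, two consecutive members of $\cC$ form a gap. For each such gap, choose a set $E$ as in Proposition~\ref{gap}. Let $\widehat\cC$ consist of the sets $D\times\R$ with $D\in\cC$, together with all translates $T_tE$ of the chosen sets. This is a totally ordered family of minimizing subsets of $X$.

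We call \emph{leaves} the boundary components of the members of $\widehat\cC$. By (M3), two leaves are equal or disjoint, and each leaf has a well-defined outward unit normal $N$. By Lemma~\ref{reduce} and Proposition~\ref{gap}, the leaves have properties 1, 2 and 3 of the theorem. It remains to prove that they form a Lipschitz foliation, transversely oriented by $N$.

\medskip\noindent{\bf The leaves cover $X$.}
Let $(p,y)\in X$. If $p\in\partial D$ for some $D\in\cC$, there is nothing to prove. Otherwise, put
\[
D^-=\sup\{D\in\cC\mid p\notin D\},\qquad D^+=\inf\{D\in\cC\mid p\in D\}.
\]
Since $p\notin\partial D^\pm$, (M2) gives $p\notin\overline{D^-}$ and $p\in D^+$. Hence $D^-$ and $D^+$ are consecutive in $\cC$, and $p\in G=D^+-\overline{D^-}$. So $(p,y)$ lies on a translate of the graph given by Proposition~\ref{gap}.

\medskip\noindent{\bf The field $N$ is continuous.}
Let $q_n\to q$, and choose $F_n\in\widehat\cC$ with $q_n\in\partial F_n$. By (M2), every subsequence of the $F_n$ has a further subsequence converging to a minimizing set $F$ with $q\in\partial F$. Along it, $N(q_n)$ converges to the outward normal of $F$ at $q$. As a limit of members of $\widehat\cC$, the set $F$ is comparable with every member of $\widehat\cC$. By (M3), its outward normal at $q$ is $N(q)$. Thus $N(q_n)\to N(q)$.

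\medskip\noindent{\bf Foliation charts.}
We argue as in Solomon \cite{So}. Take coordinates $(x_1,x_2,x_3)$ centered at a point $q$, such that the leaf through $q$ is tangent there to $\{x_3=0\}$. The leaves have uniformly bounded second fundamental form, and $N$ is continuous. So there are $\delta>0$ and a disk $\Delta\subset\R^2$ centered at $0$ with the following property: for $|s|<\delta$, the leaf through $(0,0,s)$ contains the graph of a function $f_s\colon\Delta\to\R$ with $f_s(0)=s$, and the $f_s$ are uniformly bounded in $C^2$.

The leaves are embedded and pairwise disjoint, so $f_s>f_{s'}$ for $s>s'$. The positive function $f_s-f_{s'}$ solves a linear, uniformly elliptic equation with uniformly bounded coefficients. By the Harnack inequality, on a smaller disk we have
\[
C^{-1}(s-s')\le f_s-f_{s'}\le C(s-s'),
\]
with $C$ independent of $s$ and $s'$. Hence $(x_1,x_2,s)\mapsto(x_1,x_2,f_s(x_1,x_2))$ is a bi-Lipschitz foliation chart around $q$. This completes the proof.
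\end{proof}

\section{Invariant minimizing sets with disconnected boundary.}\label{sec:disc}

In view of Theorem~\ref{ext} and Lemma~\ref{crit}, we look for a splitting of $X$ and a minimizing set $D_0\subset M$ whose boundary is not connected. We treat the two families of spaces separately.

\subsection{Non-unimodular semidirect products.}

\begin{proposition}\label{nonuni}
Let $X=\R^2\rtimes_A\R$, where $A$ has trace $2$. Then there are a splitting of $X$ and a minimizing set $D_0\subset M$ with exactly two boundary components.
\end{proposition}

\begin{proof}
Choose a unit vector $n\in\R^2$ such that the function $b(z)=|e^{zA^T}n|$ satisfies
\begin{equation}\label{eq:b}
\lim_{z\to-\infty}b(z)=0,\qquad\lim_{z\to+\infty}b(z)=+\infty .
\end{equation}
If the eigenvalues of $A$ are real, we take an eigenvector of $A^T$ for the largest eigenvalue, which is at least $1$. Otherwise the eigenvalues have real part $1$, and any $n$ will do.

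Let $(x,y)$ be orthonormal coordinates on $\R^2$ with $x=\langle n,\mathbf{p}\rangle$. The translations in $y$ define a splitting, and $M$ is the $(x,z)$-plane. By \eqref{eq:semi}, the 1-form $dx$ has norm $b(z)$, and the volume element is $e^{-2z}dx\,dy\,dz$. Hence $g=b^{-2}dx^2+dz^2$, $\mu=b\,e^{-2z}$, and
\begin{equation}\label{eq:gmu}
g_\mu=e^{-4z}\big(dx^2+b(z)^2dz^2\big).
\end{equation}
In the rest of the proof, lengths, geodesics and the distance $d$ refer to $g_\mu$.

\medskip\noindent{\bf Step 1: The geodesics.}
Let $\vartheta$ be the angle between a geodesic and the $z$-direction. By Clairaut's relation, $e^{-2z}|\sin\vartheta|$ is constant along the geodesic. For a non-vertical geodesic, write this constant as $e^{-2h}$. Then $z\le h$ along the geodesic, and its tangent is horizontal exactly where $z=h$. Horizontal lines are not geodesics. So a non-vertical geodesic is contained in an \emph{arch}
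\[
x=x_0\pm\int_0^{h-z}\frac{b(h-\sigma)}{\sqrt{e^{4\sigma}-1}}\,d\sigma,\qquad z\le h .
\]
We call $x_0$ the center and $h$ the height of the arch. An arch is a properly embedded line in $M$. Along its two ends, $z\to-\infty$ and $x\to x_0\pm w(h)$, where
\[
w(h)=\int_0^\infty\frac{b(h-\sigma)}{\sqrt{e^{4\sigma}-1}}\,d\sigma .
\]
We call $x_0\pm w(h)$ its \emph{feet}. By \eqref{eq:b}, $w(h)$ is finite and tends to $0$ as $h\to-\infty$. Fix $h_0$ such that $w(h)<1/2$ for all $h<h_0$. Also fix $h_1>0$ such that $b\ge2e^2$ on $[h_1,\infty)$.

\medskip\noindent{\bf Step 2: Shortest paths.}
For $j\in\mathbb{N}$, consider the four points $p_i=(i,-j)$, $i=1,2,3,4$. We claim that any two of them are joined by a shortest path, and that this path is the part above $z=-j$ of an arch of height $h\in[h_0,h_1+1]$.

Take any path between two of the points. By \eqref{eq:gmu}, its length does not increase if we replace $z$ by $\max\{z,-j\}$, and $x$ by the nearest point of $[1,4]$. Suppose that the new path reaches the height $h_1+1$. Then its part between the first and the last point at height $h_1$ has length at least
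\[
2\int_{h_1}^{h_1+1}b\,e^{-2z}\,dz\ \ge\ 4e^{-2h_1}.
\]
We can replace this part by a horizontal segment, of length at most $3e^{-2h_1}$.

So it suffices to minimize length among paths in the compact rectangle $[1,4]\times[-j,h_1+1]$, and a minimizer exists. It is a shortest path in $M$, and hence a geodesic. By Step~1 it is the part above $z=-j$ of an arch, whose height is at most $h_1+1$. The $x$-coordinates of its end points differ by at least $1$, so $w(h)\ge1/2$ and $h\ge h_0$. This proves the claim.

\medskip\noindent{\bf Step 3: Calibrating two paths at once.}
Name the points $p_2,p_4$ as $q_1,q_3$, in an order for which
\[
d(p_1,q_1)+d(p_3,q_3)\le d(p_1,q_3)+d(p_3,q_1).
\]
We now use the two-point case of Kantorovich duality. The last inequality allows us to choose $c\in\R$ with
\[
d(p_1,q_1)-d(p_3,q_1)\ \le\ c\ \le\ d(p_1,q_3)-d(p_3,q_3).
\]
Define the 1-Lipschitz function
\[
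\varphi_j=\min\{d(p_1,\cdot),\ c+d(p_3,\cdot)\}.
\]
It satisfies
\[
\varphi_j(p_1)\le0,\quad\varphi_j(q_1)=d(p_1,q_1),\qquad
\varphi_j(p_3)\le c,\quad\varphi_j(q_3)=c+d(p_3,q_3).
\]
Hence $\varphi_j$ calibrates both a shortest path from $p_1$ to $q_1$ and a shortest path from $p_3$ to $q_3$.

\medskip\noindent{\bf Step 4: The limit as $j\to\infty$.}
Pass to a subsequence along which the pairing in Step~3 is constant and the heights of the two arches converge. Their centers are then fixed. After adding constants, we may also assume that the $\varphi_j$ converge locally uniformly to a 1-Lipschitz function $\varphi$. The two paths converge on compact sets to oriented arches $\Gamma_1,\Gamma_2$, both calibrated by $\varphi$.

The function $b$ is bounded on $(-\infty,h_1+1]$. So, by dominated convergence, the feet of $\Gamma_1$ and $\Gamma_2$ are the $x$-coordinates of the end points of the approximating paths. There are two cases.
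\begin{enumerate}[(A)]
\item $\Gamma_1$ runs from the foot $1$ to the foot $2$, and $\Gamma_2$ from $3$ to $4$.
\item $\Gamma_1$ runs from the foot $1$ to the foot $4$, and $\Gamma_2$ from $3$ to $2$.
\end{enumerate}

The arches $\Gamma_1,\Gamma_2$ are disjoint. Otherwise, follow $\Gamma_1$ up to a common point and continue along $\Gamma_2$. The resulting curve is calibrated by $\varphi$, so it minimizes length and has no corner. Uniqueness of geodesics then gives $\Gamma_1=\Gamma_2$, which is impossible because their feet differ.

In case (A), let $D_0$ be the union of the two disjoint regions under $\Gamma_1$ and $\Gamma_2$. In case (B), $\Gamma_2$ lies under $\Gamma_1$, and we let $D_0$ be the region between them. In both cases $D_0$ lies to the right of each of the oriented curves $\Gamma_1,\Gamma_2$. By Lemma~\ref{calib}, $D_0$ is minimizing.
\end{proof}

\subsection{The universal cover of the special linear group.}

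\begin{proposition}\label{sl}
Let $X$ be $\SL$ with a left invariant metric. Then there are a splitting of $X$ and a minimizing set $D_0\subset M$ with exactly two boundary components.
\end{proposition}

\begin{proof}
Assume that the basis \eqref{eq:basis} is orthogonal. The Iwasawa decomposition gives global coordinates on $X$:
\[
(y,z,\theta)\in\R^3\ \longmapsto\ \exp\!\big(\tfrac y2(B_2-B_3)\big)\,\exp\!\big(\tfrac z2B_1\big)\,\exp(\theta B_3).
\]
In these coordinates, the following maps are isometries:
\begin{enumerate}[(i)]
\item $(y,z,\theta)\mapsto(y+t,z,\theta)$, which is the left translation by $\exp(\frac t2(B_2-B_3))$;
\item $(y,z,\theta)\mapsto(e^ty,z+t,\theta)$, which is the left translation by $\exp(\frac t2B_1)$;
\item $(y,z,\theta)\mapsto(y,z,\theta+\pi)$, which is the translation by the central element $\exp(\pi B_3)$;
\item $(y,z,\theta)\mapsto(-y,z,-\theta)$, which is the automorphism whose differential fixes $B_1$ and changes the signs of $B_2$ and $B_3$.
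\end{enumerate}

The maps (i) define a splitting, and $M$ is the $(z,\theta)$-plane. The maps (ii), (iii) and (iv) induce isometries of $(M,g)$. Those induced by (iii) and (iv) preserve $\mu$, while (ii) shows that $\mu(z+t,\theta)=e^{-t}\mu(z,\theta)$. It follows that
\[
g_\mu=e^{-2z}\Big(P_0(\theta)\big(dz+\beta(\theta)\,d\theta\big)^2+Q_0(\theta)\,d\theta^2\Big),
\]
where $P_0,Q_0,\beta$ are smooth and $\pi$-periodic, and $P_0,Q_0>0$.

By (iv), the function $\beta$ is odd. Therefore its primitive $\sigma(\theta)=\int_0^\theta\beta$ is $\pi$-periodic as well. Use $r=e^{-z-\sigma(\theta)}$ as a coordinate in place of $z$. Then $M=\{(r,\theta)\mid r>0,\ \theta\in\R\}$ and
\[
g_\mu=P(\theta)\,dr^2+Q(\theta)\,r^2d\theta^2,
\]
where $P=e^{2\sigma}P_0$ and $Q=e^{2\sigma}Q_0$ are positive and $\pi$-periodic.

Let $\theta_0$ be a point where $P$ attains its minimum, and write $P(\theta_0)=m^2$ with $m>0$. Choose a positive integer $\ell$ such that $m^2\le\ell^2\min Q$. Define
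\[
\varphi=m\,r\cos\psi,\qquad\text{where }\psi=\frac{\theta-\theta_0}{\ell}.
\]
This function is 1-Lipschitz, since
\[
|d\varphi|^2_{g_\mu}=\frac{m^2}{P}\cos^2\psi+\frac{m^2}{\ell^2Q}\sin^2\psi\le1 .
\]

By periodicity, $P=m^2$ on both of the lines $\{\theta=\theta_0\}$ and $\{\theta=\theta_0+\ell\pi\}$. On the first line $\varphi=mr$, so $\varphi$ calibrates it in the direction of increasing $r$. On the second line $\varphi=-mr$, so $\varphi$ calibrates it in the direction of decreasing $r$. With these orientations the two lines form the oriented boundary of
\[
D_0=\{\theta_0<\theta<\theta_0+\ell\pi\}.
\]
By Lemma~\ref{calib}, $D_0$ is minimizing.
\end{proof}

We can now prove the main result stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $H(X)>0$, either Proposition~\ref{nonuni} or Proposition~\ref{sl} applies after scaling. So there are a splitting of $X$ and a minimizing set $D_0\subset M$ bounded by two disjoint lines $\Gamma_1,\Gamma_2$. By Lemma~\ref{reduce}, $D_0\times\R$ is minimizing in $X$.

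Let $\cF$ be the foliation given by Theorem~\ref{ext}. Its leaves are properly embedded, area-minimizing planes, and they include $L_1=\Gamma_1\times\R$ and $L_2=\Gamma_2\times\R$. Let $W$ be the component of $X-(L_1\cup L_2)$ that lies between these two leaves. Either $W\subset D_0\times\R$, and then the normal $N$ points out of $W$ along both leaves; or $W$ is disjoint from $D_0\times\R$, and then $N$ points into $W$ along both. By Lemma~\ref{crit}, the leaf space of $\cF$ is not Hausdorff, and $\cF$ is not a product foliation.
\end{proof}

\end{document}
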